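# Exact Removal of Low-Lying Dirac Modes without Changing Confinement in SU(3) Lattice Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the low-lying Dirac modes of an SU(3) lattice gauge field can be removed without changing the confining force. We construct a finite-range, gauge-covariant map of link variables after which the massless naive and staggered Dirac operators have a volume-independent gap, for every input configuration. The Polyakov loops and static Wilson loops on a sublattice are exactly unchanged, and hence so are the potential on that sublattice and the string tension. For sufficiently smooth fields, all such loops are unchanged. At weak coupling, only a small fraction of the links is altered. At strong coupling, the map gives an ensemble with a proven area law and zero chiral condensate. We also obtain gaps for the Wilson, clover, domain wall and overlap operators. Thus confinement does not imply chiral symmetry breaking for general lattice gauge ensembles.

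## 1 Introduction

Quark confinement and chiral symmetry breaking are measured by different objects. Confinement is read from the Polyakov loop and the area law of the Wilson loop. The chiral condensate is fixed by the density of Dirac eigenvalues near zero [1]. Whether the first phenomenon forces the second is an old question in QCD.

Casher's argument [2] and anomaly matching [3] suggest that it does. Standard manipulations of lattice configurations point the same way. Removing center vortices destroys both phenomena [4], and a recent projection onto two gluon components preserves both [5].

There is also evidence for independence. Following Gattringer's spectral formula [6], Suganuma, Doi, Redlich and Sasaki [7, 8] wrote the Polyakov and Wilson loops as Dirac-mode sums containing a high power of the eigenvalue. They inferred that low-lying modes are negligible for confinement. Gongyo, Iritani and Suganuma [9] projected the low modes out of the link operators and found numerically, on a $6^4$ lattice, an almost unchanged string tension. Cheng, Hasenfratz and Schaich [10] observed a confining, chirally symmetric phase of staggered fermions with broken shift symmetry. These conclusions are approximate or numerical. Moreover, the truncated sums and the nonlocal projected links do not define an SU(3) gauge field.

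In this paper, we give an exact version of this independence. For each even $M\ge4$ we construct a local map $U\mapsto\Phi(U)$ of SU(3) gauge fields with three properties:

- The Dirac operator of $\Phi(U)$ has no eigenvalue with $|\lambda|<1/(50M)$, whatever $U$ is.
- The Polyakov loops and static Wilson loops on a sublattice are identical for $U$ and $\Phi(U)$.
- The mean fraction of altered links is at most $1/(2M)+o(1)$ at weak coupling.

The precise statement is Theorem 1 in Sec. 5.

Two ingredients have precedents. Kamfor et al. [11] found that a vortex superlattice can gap the Dirac points of the honeycomb lattice. Interpolation of lattice gauge fields through transition functions goes back to Lüscher [12], and related interpolations appear in [13]. Here we need a gap with an explicit bound in four dimensions, and an interpolation that is uniformly smooth for all configurations. We prove both.

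## 2 Dirac operator, static loops and Dirac-mode sums

We use lattice units on a lattice of volume $\mathcal V=N_s^3N_t$. With $(\hat U_\mu\psi)(x)=U_\mu(x)\psi(x+\hat\mu)$ and $\hat U_{-\mu}=\hat U_\mu^\dagger$, the Dirac operator of [7] is

$$
D[U]=\sum_{\mu=1}^4\gamma_\mu\nabla_\mu,\qquad \nabla_\mu=\tfrac12(\hat U_\mu-\hat U_{-\mu}),\qquad D|n\rangle=i\lambda_n|n\rangle . \tag{1}
$$

It anticommutes with $\gamma_5$. On lattices of even extents it is equivalent to four copies of the staggered operator, so our results for $D$ cover that operator too.

We regard gauge fields as periodic fields on $\mathbb Z^4$ and define

$$
{\rm gap}(K)=\inf_{0\neq\psi\in\ell^2(\mathbb Z^4)}\frac{\|K\psi\|}{\|\psi\|}.
$$

For finite-range $K$, a lower bound on ${\rm gap}(K)$ also holds on the finite lattice, with periodic or antiperiodic quarks. To see this, multiply an (anti)periodic function by a very wide cutoff.

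A field is *$\varepsilon$-flat* if every plaquette satisfies $\|U_p-1\|\le\varepsilon$ in operator norm. If a loop can be contracted across $j$ such plaquettes, its holonomy is within $j\varepsilon$ of $1$. Distances on the lattice are measured in the maximum norm, and $C$ denotes absolute constants.

A *static loop* is a Polyakov loop, or a Wilson loop made of two temporal lines joined by the same spatial path at both ends. Let $\omega=e^{2\pi i/3}$. A *static twist* is a link field $\zeta_\mu(x)\in\{1,\omega,\omega^2\}$ that is independent of $x_4$ and has $\zeta_4=1$. The phases on the two spatial paths cancel, so

$$
U\mapsto\zeta U\quad\text{leaves every static loop unchanged.} \tag{2}
$$

We first explain why the mode sums of [7] do not settle the question. For even $T$, they give the normalized $R\times T$ Wilson loop as

$$
W=\frac{2^T}{12\mathcal V}\sum_n(i\lambda_n)^T\langle n|\hat U_{\rm staple}|n\rangle ,
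$$

where $\hat U_{\rm staple}$ is the product of link operators along three sides. The modes with $|\lambda_n|<\Lambda$ contribute at most $(2\Lambda)^T$. This bound does not decrease with $R$, so it exceeds the signal $e^{-\sigma RT}$ at large $R$.

Furthermore, such a power of $\lambda_n$ can be attached to any observable. For any function $O(x)$ and any $k<N_t/2$,

$$
\sum_xO(x)=\frac{2^k}{12}\sum_n(i\lambda_n)^k\langle n|\hat O\,(\gamma_4\hat U_{-4})^k|n\rangle , \tag{3}
$$

because only the term $(\gamma_4\hat U_4/2)^k$ of $D^k$ closes the path. One may even take $O$ to be the local chiral condensate. We therefore remove the modes from the Dirac operator itself.

## 3 Dirac modes in a dilute center background

Fix an even $M\ge4$, and consider the static twist

$$
\zeta_1(x)=\begin{cases}\omega,&x_2\equiv0,1\pmod M,\\ 1,&\text{otherwise},\end{cases}\qquad \zeta_2=\zeta_3=\zeta_4=1 . \tag{4}
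$$

It differs from $1$ on a fraction $1/(2M)$ of the links.

**Lemma 1.** ${\rm gap}(D[\zeta])\ge 1/(46M)$.

*Proof.* The operators $\gamma_1\nabla_1+\gamma_2\nabla_2$ and $\gamma_3\nabla_3+\gamma_4\nabla_4$ are anti-Hermitian and anticommute. It therefore suffices to bound the first.

At momentum $k$ in direction 1, we have $\nabla_1=ih_y$ with $y=x_2$. Here $h_y=b\equiv\sin(k+2\pi/3)$ on the twisted rows, and $h_y=a\equiv\sin k$ elsewhere. Since $a^2+ab+b^2=3/4$,

$$
|a|+|b|\ge\sqrt3/2 . \tag{5}
$$

Multiply the operator by $\gamma_2$ and diagonalize $i\gamma_2\gamma_1$. Its eigenvalues are $\pm1$, and the sign is absorbed by $k\to k+\pi$. After Bloch decomposition, we must bound $\psi$ in terms of $f$ in

$$
\tfrac12(\psi_{y+1}-\psi_{y-1})+h_y\psi_y=f_y,\qquad \psi_{y+M}=z\psi_y,\quad |z|=1 .
$$

With $\Psi_y=(\psi_y,\psi_{y-1})^T$ and $e_1=(1,0)^T$, this reads

$$
\Psi_{y+1}=A(h_y)\Psi_y+2f_ye_1,\qquad A(h)=\begin{pmatrix}-2h&1\\1&0\end{pmatrix}.
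$$

Writing $h=\sinh u=\tan\alpha$, we have $\det A=-1$, $\|A^{\pm1}\|=e^{|u|}$ and

$$
A(h)^2=\cosh2u+\sinh2u\,(\sigma_z\sin\alpha-\sigma_x\cos\alpha).
$$

Put $X_a=(M-2)\,{\rm arsinh}\,a$, $X_b=2\,{\rm arsinh}\,b$ and $\varphi=\arctan a-\arctan b$. The one-period transfer matrix $\mathcal T=A(a)^{M-2}A(b)^2$ has determinant $1$, and

$$
\tfrac12{\rm tr}\,\mathcal T=\cos^2\tfrac\varphi2\,\cosh(X_a+X_b)+\sin^2\tfrac\varphi2\,\cosh(X_a-X_b). \tag{6}
$$

Let $Z=|X_a|+|X_b|$. Then $e^Z$ is the product of the norms $\|A(h_y)\|$ over one period. By (5), $Z\ge2\,{\rm arsinh}(\sqrt3/2)>\ln4$.

One of the two hyperbolic cosines in (6) equals $\cosh Z$, and its coefficient exceeds $1/9$:

- If $ab\ge0$, it is the first, and $|\varphi|\le\pi/4$.
- If $ab<0$, it is the second. Then $|\varphi|\ge\arctan(\sqrt3/2)$ by (5), so $\sin^2(\varphi/2)\ge(1-2/\sqrt7)/2>1/9$.

Hence, for all $k$,

$$
{\rm tr}\,\mathcal T-2\ge\tfrac29(\cosh Z-1)=\tfrac19e^Z(1-e^{-Z})^2\ge \tfrac1{16}e^Z . \tag{7}
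$$

Let $\mathcal T_y$ be the one-period matrix starting at $y$. Iterating the recursion gives

$$
\Psi_y=\frac{2\,(z-\mathcal T_y^{-1})}{z^2-z\,{\rm tr}\,\mathcal T+1}\sum_{j=y}^{y+M-1}A(h_{y+M-1})\cdots A(h_{j+1})\,f_je_1 .
$$

The denominator has modulus at least ${\rm tr}\,\mathcal T-2$. Each product of $A$'s has norm at most $e^Z$. The same holds after multiplication by $\mathcal T_y^{-1}$, which turns it into the inverse of the complementary product.

With norms taken over one period, (7) gives $|\Psi_y|\le64\sum_j|f_j|\le64\sqrt M\|f\|$. Summing squares over $M/2$ alternate values of $y$ yields $\|\psi\|\le(64/\sqrt2)M\|f\|\le46M\|f\|$. ∎

## 4 Static loops and Dirac modes on smooth gauge fields

Next, we show that the gap survives in a non-Abelian field with small plaquettes. No condition is placed on the large loops of that field.

Let $K[U]$ denote $D$, the Wilson term

$$
\Delta=\tfrac12\sum_\mu(2-\hat U_\mu-\hat U_{-\mu}),
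$$

or the Wilson or clover kernel of Sec. 6.1. Each is gauge covariant, connects only equal or neighboring sites, and depends polynomially on nearby links.

**Lemma 2.** There is an absolute constant $C_0\geq 1$ such that, for any center-valued field $\zeta$ and any $\varepsilon$-flat field $Y$ with $0<\varepsilon\le1$,

$$
{\rm gap}(K[\zeta Y])\ge{\rm gap}(K[\zeta])-C_0\sqrt\varepsilon .
$$

*Proof.* We use the standard localization by a partition of unity. Let $l=\lceil\varepsilon^{-1/2}\rceil$, and let $\chi(t)=\cos(\pi t/2)$ for $|t|\le1$ and zero otherwise. For $j\in\mathbb Z^4$ put $\chi_j(x)=\prod_\mu\chi(x_\mu/l-j_\mu)$. Then

$$
\sum_j\chi_j^2=1,\qquad \sum_j\|[K,\chi_j]\psi\|^2\le Cl^{-2}\|\psi\|^2 .
$$

On a slightly enlarged cube around the support of $\chi_j$, the axial gauge brings every link of $Y$ within $Cl\varepsilon$ of $1$. This gauge transformation does not affect $\zeta$, which is central. Thus

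$$
\|K[\zeta Y]\chi_j\psi\|\ge\big({\rm gap}(K[\zeta])-Cl\varepsilon\big)\|\chi_j\psi\| .
$$

Summing squares over $j$ and commuting $\chi_j$ through $K$ gives

$$
\|K[\zeta Y]\psi\|\ge\big({\rm gap}(K[\zeta])-Cl\varepsilon-C/l\big)\|\psi\|,
$$

which is the claim. ∎

Define $\varepsilon_M$ by $C_0\sqrt{\varepsilon_M}=1/(300M^2)$. Lemmas 1 and 2, together with (2), give the following result.

**Proposition 1.** Let $N_s$ be a multiple of $M$, let $N_t$ be arbitrary, and let $U$ be $\varepsilon_M$-flat. Then ${\rm gap}(D[\zeta U])\ge1/(50M)$, and all static loops of $\zeta U$ equal those of $U$.

This applies to any gauge action that restricts the plaquettes to be $\varepsilon_M$-flat. The Polyakov loop, all its fluctuations, the potential at every distance and the string tension are then exactly unchanged, while the low-lying modes are absent.

## 5 Static loops and Dirac modes on arbitrary gauge fields

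### 5.1 Local smoothing

For odd $L$, we call $L\mathbb Z^4$ the coarse lattice. The *skeleton* is the set of links on the straight segments joining neighboring coarse sites.

**Lemma 3.** For every $\varepsilon\in(0,1)$ there are an odd $L\geq3$, a number $\eta>0$ and a measurable map $U\mapsto\tilde U$ with the following properties.

(a) $\tilde U$ is $\varepsilon$-flat for every $U$.

(b) $\tilde U=U$ on the skeleton.

(c) Each link of $\tilde U$ depends only on links within distance $r=2L$. The map commutes with coarse translations and is gauge covariant for Haar-almost every $U$.

(d) $\tilde U=U$ on a link if all plaquettes within distance $r$ of it satisfy $\|U_p-1\|\le\eta$.

*Proof. Step 1: an extension rule.* Let $\mathcal X={\rm SU}(3)^n$ with $n\le7$. Let $S$ be the boundary of a unit cube of dimension $k\le3$, possibly together with its center. We claim that, for each $\kappa_0$, a measurable rule extends every $\kappa$-Lipschitz map $f:S\to\mathcal X$ with $\kappa\le\kappa_0$ to a $C(\kappa_0)\kappa$-Lipschitz map on the cube.

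Since $\pi_0$, $\pi_1$ and $\pi_2$ of SU(3) are trivial, $f$ has a continuous extension. It is therefore uniformly close on $S$ to some Lipschitz map $F$ from the cube to $\mathcal X$. By the Arzelà–Ascoli theorem, finitely many maps $F$ suffice for all $\kappa_0$-Lipschitz $f$. Choose the first suitable one.

Extend each real matrix component of $f-F|_S$ by McShane's formula, and truncate it so that neither its supremum nor its Lipschitz constant increases. Add this extension to $F$ and apply the nearest-point retraction onto $\mathcal X$. The result extends $f$ and has a uniformly bounded Lipschitz constant. For small $\kappa$, take $F$ to be the constant value of $f$ at a corner, which gives a bound proportional to $\kappa$. This proves the claim.

*Step 2: transition functions.* Let $u_{vw}$ be the holonomy of $U$ along the skeleton between neighboring coarse sites $v,w$. In units of $L$, tile $\mathbb R^4$ by unit cubes $Q_v$ centered at the coarse sites. We construct maps

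$$
t_{vw}:Q_v\cap Q_w\to{\rm SU}(3),\qquad t_{vw}t_{ww'}=t_{vw'}, \tag{8}
$$

by induction on the dimension $k$ of the faces of the tiling.

The cubes containing a $k$-dimensional face are centered at the $2^{4-k}$ vertices of a coarse cell. Let $v_0$ be the lowest vertex of that cell. On the face, a solution of (8) is the same as a map $(t_{v_0w})_{w\ne v_0}$ into ${\rm SU}(3)^n$ with $n=2^{4-k}-1$.

For $k=0$, let $t_{v_0w}$ be the coarse holonomy from $v_0$ to $w$, taking the directions in increasing order. For $k=1,2,3$, the maps are already defined on the boundary of the face, and we extend them by Step 1. For $k=3$ we also prescribe $t_{vw}=u_{vw}$ at the center of the face.

Let $\rho\le2$ be the largest deviation from $1$ of a coarse plaquette in the coarse hypercubes containing the cell. The values of $t_{vw}$ at the corners of the face, and at its center when prescribed, differ by at most $C\rho$. By induction on $k$, the maps are $C\rho$-Lipschitz on the face. The constant does not depend on $L$.

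To ensure covariance, we perform each extension in a fixed gauge. We transform the coarse links of those hypercubes to a measurably chosen representative of their gauge orbit. The boundary data transform as $t_{vw}\to g(v)t_{vw}g(w)^{-1}$. We then extend and transform back. For almost every $U$, the transformation $g$ is unique up to a constant center element, which acts trivially on $t$. We use the same rule on faces related by coarse translations.

*Step 3: the fine field.* Since $L$ is odd, each site $x$ lies in the interior of one cube $Q_v$. Let $\Omega(x)$ be the holonomy of $U$ from $v$ to $x$, again taking the directions in increasing order. Define

$$
Y_\mu(x)=\Omega(x)^{-1}\,\tau_\mu(x)\,\Omega(x+\hat\mu). \tag{9}
$$

Here $\tau=1$ for a link inside one cube. For a link from $Q_v$ to $Q_w$, $\tau$ is the value of $t_{vw}$ at its midpoint. The field $Y$ is local and covariant, and equals $U$ on the skeleton.

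The plaquettes of $Y$ are conjugate to those of $\tau$, which are of three kinds:

- A plaquette inside one cube equals $1$.
- A plaquette meeting two cubes is $t_{vw}(y)t_{vw}(y')^{-1}$ with $|y-y'|=1/L$.
- A plaquette meeting four cubes is a product of four transition functions. By (8), this product becomes $1$ when all four are evaluated at the center of the plaquette.

Thus $Y$ is $(C/L)$-flat. We choose $L\ge2C/\varepsilon$.

Suppose now that the plaquettes within distance $r$ of a link are within $\eta$ of $1$. Then $\rho\le L^2\eta$, so $t_{vw}$ is within $CL^2\eta$ of $u_{vw}$. Also, $\Omega(x)U_\mu(x)\Omega(x+\hat\mu)^{-1}$ differs from $1$, or from $u_{vw}$ for a crossing link, by a loop spanning at most $CL^2$ plaquettes. Hence $\|U_\mu(x)-Y_\mu(x)\|\le CL^2\eta$. We choose $\eta$ so that this is at most $\varepsilon/8$.

Finally, set $\tilde U=U$ on the links where $\|U-Y\|\le\varepsilon/8$, and $\tilde U=Y$ on the others. Every plaquette of $\tilde U$ is within $\varepsilon/2+4(\varepsilon/8)=\varepsilon$ of $1$. Properties (b)–(d) follow from the construction. ∎

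### 5.2 Removal of the low-lying modes

Apply Lemma 3 with $\varepsilon=\varepsilon_M$, and define

$$
\Phi(U)=\zeta\,\tilde U . \tag{10}
$$

Take $N_t$ to be a multiple of $L$, and $N_s$ a multiple of $LM$. Let $s_p=1-\frac13{\rm Re\,tr}\,U_p$, and let $\bar s(U)$ be its average over the lattice.

**Theorem 1.** The finite-range map $\Phi$ is gauge covariant almost everywhere. For every SU(3) configuration $U$, the following hold.

1. Every eigenvalue of $D[\Phi(U)]$ satisfies $|\lambda|\ge1/(50M)$.
2. Every static loop on the skeleton has the same value for $\Phi(U)$ as for $U$. If $U$ is $\eta$-flat, this holds for all static loops.
3. The fraction $f$ of altered links satisfies $f\le\frac1{2M}+C_M\,\bar s(U)$, where $C_M$ depends only on $M$.
4. The number of Dirac eigenvalues in any interval changes by at most a fraction $8f$ of the total number $12\mathcal V$.

*Proof.* Statement 1 follows from Lemma 3(a) and Proposition 1. Statement 2 follows from Lemma 3(b), (d) and (2).

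For statement 3, a link with $\tilde U\ne U$ has a plaquette with $\|U_p-1\|>\eta$ within distance $r$. Such a plaquette has $s_p>\eta^2/6$, so there are at most $36\mathcal V\bar s/\eta^2$ of them. Each accounts for at most $Cr^4$ links. The twist alters a further fraction of at most $1/(2M)$.

For statement 4, changing one link perturbs $D$ by an operator of rank at most $24$. There are $4f\mathcal V$ altered links, so eigenvalue interlacing bounds the change by $96f\mathcal V$. ∎

Consider any translation-invariant ensemble, at any coupling and with or without sea quarks. By statement 2, its image has the same distribution of Polyakov loops on the coarse lattice. The skeleton loops give the same potential $V(R)$ for $R\in L\mathbb Z$, and so the same string tension. By statement 1, the valence condensate of the image satisfies

$$
|\langle\bar qq\rangle|=\frac1{\mathcal V}\Big\langle\sum_n\frac{m}{\lambda_n^2+m^2}\Big\rangle\le12\,(50M)^2\,m . \tag{11}
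$$

It vanishes in the chiral limit, uniformly in the volume.

For the Wilson gauge action $\beta\sum_ps_p$, Jensen's inequality gives $6\mathcal V\beta\langle\bar s\rangle\le-\ln\mathcal Z(\beta)$, where $\mathcal Z$ is the partition function with normalized Haar measure. Restricting all links to within $\beta^{-1/2}$ of $1$ gives $-\ln\mathcal Z\le C\mathcal V\ln\beta$ for $\beta\ge2$. Therefore

$$
\langle f\rangle\le\frac1{2M}+C_M'\frac{\ln\beta}{\beta}. \tag{12}
$$

By taking first $M$ and then $\beta$ large, we alter an arbitrarily small fraction of the links and of the Dirac spectrum. The gap is fixed in lattice units, so near the continuum limit it lies above any fixed physical scale.

### 5.3 Area law for all rectangular loops

One may ask whether confinement survives only on the skeleton. At strong coupling we can exclude this, using the slab decomposition of Durhuus and Fröhlich [14] in percolation form.

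**Theorem 2.** Let $U$ be distributed with the Wilson gauge action at $0\le\beta<1/9$. Then $D[\Phi(U)]$ has a gap of at least $1/(50M)$, and every normalized $R\times T$ temporal Wilson loop $W'$ of $\Phi(U)$ obeys

$$
|\langle W'\rangle|\le\big[(2r+1)^3(9\beta)^{R-2r}\big]^{T-2r-2} \tag{13}
$$

for $2r+2<R\le N_s/2$ and $2r+2<T\le N_t/2$.

*Proof.* The gap is given by Theorem 1. For SU(3), $0\le s_p\le3/2$. Given $U$, declare each temporal plaquette open, independently, with probability

$$
1-e^{-\beta(3/2-s_p)}\le3\beta/2 .
$$

In the joint measure, a closed plaquette has the constant weight $e^{-3\beta/2}$.

In a time slab $[t,t+1]$, view the open plaquettes as bonds between spatial sites. Given the open set, the law of $U$ is invariant under multiplying by $\omega$ the temporal links of that slab on any union of clusters.

At least $T-2r-2$ slabs cross the loop farther than $r$ from both of its spatial sides. In such a slab, $W'$ depends only on links in two cubes of $(2r+1)^3$ sites, one around each temporal side.

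Suppose that no open path joins the two cubes. Multiply by $\omega$ the temporal links on all clusters meeting the first cube. Near the first temporal side, this agrees with a center-valued gauge transformation that jumps across the slab. Near the other three sides it does nothing. By Lemma 3(c), $W'$ is multiplied by $\omega^{\pm1}$, so its conditional expectation vanishes.

A nonzero contribution therefore needs an open self-avoiding path of length $R-2r$, starting in the first cube, in every such slab. Given $U$, these events are independent. Each has probability at most $(2r+1)^3(6\cdot3\beta/2)^{R-2r}$. Since $|W'|\le1$, (13) follows. ∎

The same proof works for spatial loops, since $\zeta$ contributes only a fixed phase. Averaging over lattice translations and rotations gives a fully invariant ensemble with an area law and zero condensate.

## 6 Wilson, clover, domain wall and overlap fermions

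The kernels in this section have no light doublers. We bound their Hermitian parts, so no completeness of eigenmodes is needed. This avoids the $O(a)$ and $O(a^2)$ errors of the relations in [7], where $a$ is the lattice spacing, as well as the restriction $N_t\equiv1\pmod4$.

### 6.1 The Wilson and clover fermions

With Wilson parameter one, the kernel is [15]

$$
K=D+\Delta+m+c_{\rm sw}\,\frac i4\sum_{\mu,\nu}\sigma_{\mu\nu}F_{\mu\nu},\qquad F_{\mu\nu}=\tfrac18(P_{\mu\nu}-P_{\mu\nu}^\dagger).
$$

Here $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$, and $P_{\mu\nu}$ is the sum of the four plaquettes at a site. We take $0\le c_{\rm sw}\le3/2$. The Wilson fermion is the case $c_{\rm sw}=0$.

In the background (4), the flux lies on ladders formed by the row pairs $(-1,0)$ and $(1,2)$ modulo $M$. The clover term vanishes off the ladders and has norm $c_{\rm sw}\sqrt3/8$ on them.

The form $2\langle\psi,\Delta\psi\rangle$ is the sum over links of $|\psi(x)-\zeta_\mu(x)\psi(x+\hat\mu)|^2$. The links of one ladder contribute, at momentum $k$, the matrix

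$$
\begin{pmatrix}3-2\cos k&-1\\-1&3-2\cos(k+2\pi/3)\end{pmatrix}\ \ge\ \frac23 .
$$

Indeed, after subtracting $2/3$ the diagonal entries are positive. The determinant is then $4c^2-\frac{14}3c+\frac{13}9>0$, where $c=\cos(k+\pi/3)$.

Let $E_1$ be the sum of $|\psi|^2$ over ladder sites. Let $E_2$ be the sum of $|\psi(x+\hat2)-\psi(x)|^2$ over the links in direction 2 that are not ladder rungs. Since $\frac13-\frac{3\sqrt3}{16}>\frac1{120}$,

$$
{\rm Re}\langle\psi,(K[\zeta]-m)\psi\rangle\ge\frac{E_1}{120}+\frac{E_2}2 .
$$

Summing differences from each remaining site back to the preceding ladder gives $\|\psi\|^2\le(2M+1)E_1+2M^2E_2$. For $M\ge4$, it follows that ${\rm gap}(K[\zeta])\ge m+1/(70M^2)$. Lemma 2 then gives, for every $U$,

$$
{\rm gap}(K[\Phi(U)])\ge m+\frac1{100M^2}. \tag{14}
$$

Thus the same map $\Phi$ removes the low-lying Wilson and clover modes at $m=0$ and at slightly negative bare masses.

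### 6.2 The domain wall and overlap fermions

For these fermions we use a denser static twist, with $N_s$ also a multiple of 3:

$$
\zeta'_1=\zeta'_4=1,\qquad \zeta'_2=\omega^{x_1},\qquad \zeta'_3=\omega^{x_1+x_2}.
$$

Set $\Phi'(U)=\zeta'\tilde U$. By (2), statement 2 of Theorem 1 holds for $\Phi'$.

In the background $\zeta'$ we have $\hat U_i\hat U_j=\omega\hat U_j\hat U_i$ for $i<j\le3$. The operators $\hat U_1^3$, $\hat U_2^3$ and $\hat U_3\hat U_1\hat U_2^{-1}$ commute with all three $\hat U_i$. After diagonalizing them, the $\hat U_i$ reduce, up to phases, to the $3\times3$ shift matrix, the clock matrix and the product of the clock matrix with the inverse shift.

The six matrices $\hat U_{\pm i}$ are traceless and mutually orthogonal in the trace inner product. So $H=\sum_{i=1}^3(\hat U_i+\hat U_{-i})$ has ${\rm tr}\,H=0$ and ${\rm tr}\,H^2=18$, which imply $H\le2\sqrt3$. Hence $\Delta[\zeta']\ge3-\sqrt3$. Since $\Delta$ is nonnegative, Lemma 2 gives $\Delta[\Phi'(U)]\ge5/4$ for every $U$.

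Let $K=D+\Delta-M_0$ in the field $\Phi'(U)$, with height $0<M_0\le1$. Its Hermitian part is at least $1/4$.

The five-dimensional domain wall kernel [16] is

$$
K_5=K+1-P_+S_5-P_-S_5^\dagger,\qquad P_\pm=\tfrac12(1\pm\gamma_5),
$$

where $S_5$ is the shift in the fifth direction with open boundaries. The hopping term $P_+S_5+P_-S_5^\dagger$ has norm at most $1$. Therefore, for any extent of the fifth dimension,

$$
{\rm gap}(K_5)\ge1/4 . \tag{15}
$$

The overlap operator [17] is $D_{\rm ov}=1+V_{\rm ov}$, with the unitary $V_{\rm ov}=K(K^\dagger K)^{-1/2}$. If $V_{\rm ov}\psi=e^{i\theta}\psi$, then

$$
\langle\psi,K\psi\rangle=e^{i\theta}\langle\psi,(K^\dagger K)^{1/2}\psi\rangle .
$$

The left side has positive real part, so $\cos\theta>0$. Every overlap eigenvalue thus satisfies

$$
|1+e^{i\theta}|>\sqrt2 . \tag{16}
$$

Unlike $\zeta$, the twist $\zeta'$ alters a third of the links. It works by moving the kernel out of the range that supports light quarks. We make no claim that a dilute twist suffices for these two fermions.

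## 7 Summary and Concluding Remarks

We have constructed a local map of SU(3) lattice gauge fields that removes all low-lying Dirac modes. It preserves the static loops on a sublattice exactly, and all static loops of sufficiently smooth fields. The output is again an SU(3) gauge field, and its naive Dirac operator still anticommutes with $\gamma_5$. Corresponding gaps hold for the Wilson, clover, domain wall and overlap operators.

The independence proposed in [7] is thereby an exact statement on the lattice. The string tension of any ensemble also occurs in an ensemble with zero condensate. Hence no positive lower bound on the condensate in terms of the string tension can hold for all gauge-invariant lattice ensembles.

The results have three limits.

- They concern the valence Dirac operator, as do the mode sums of [7].
- The fraction of altered links is shown to be small only at weak coupling.
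- The twist varies on the scale of the lattice spacing and breaks translation symmetry in each configuration.

Some cutoff-scale structure is to be expected, since the Vafa–Witten inequality [18] excludes a volume-independent gap for continuum gauge fields. We therefore do not claim that continuum QCD can confine without breaking chiral symmetry, and there is no conflict with anomaly matching [3]. The theorems show that a lattice derivation of chiral symmetry breaking needs an input beyond the area law, gauge invariance and the chiral symmetry of the Dirac operator.
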